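\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\R{\mathbf{R}}
\newcommand\F{\mathbf{F}}
\newcommand\A{\mathbb{A}}
\renewcommand\P{\mathbf{P}}
\newcommand\CO{\mathcal{O}}
\newcommand\CB{\mathcal{B}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\vol{\operatorname{vol}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{The geometric sieve for symmetric varieties and thin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Ekedahl's geometric sieve for integral points, ordered by norm, on affine symmetric varieties of simple groups. For these varieties this settles a question of Cao and Huang on the Hardy--Littlewood property. We also prove the sieve, with an exponentially small error, for random walks on thin groups, and we use it to find the probability that two random matrices generate $\SL_m(\F_p)$ for every prime $p$ and the probability that a random $3$-manifold has cyclic first homology.
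\end{abstract}

\maketitle

\section{Introduction}
Let $X\subset\A^d$ be a closed, geometrically irreducible variety over $\Q$ of dimension $g$, and let $Z\subset X$ be a closed subset over $\Q$ with
\begin{equation}\label{eqn:codim}
c:=\operatorname{codim}(Z,X)\ge2.
\end{equation}
Write $Z(\F_p)$ for the set of common zeros modulo $p$ of the integer polynomials that vanish on $Z$. We call a prime $p$ {\it bad} for $x\in X(\Z)$ if $x\bmod p\in Z(\F_p)$. When $Z$ is cut out by two polynomials these are, up to a fixed finite set, the primes dividing both values. This note concerns the probability that a random integral point has a large bad prime.

For affine space the answer is the geometric sieve of Ekedahl \cite{Ek}. It was extended by Poonen \cite{Po}, and the following quantitative form is due to Bhargava \cite[Theorem 3.3]{Bh}.

\begin{theorem}\label{theorem:Ek}
Let $X=\A^d$ and $M\ge2$. The proportion of points of $\Z^d$ of norm at most $T$ having a bad prime $p>M$ is
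$$O\Big(\frac1{M^{c-1}\log M}+\frac1{T^{c-1}}\Big).$$
\end{theorem}

This estimate allows one to impose conditions at all primes simultaneously and still multiply the local densities. Many other sieves have been carried over to orbits of matrix groups, beginning with the affine sieve of Bourgain, Gamburd and Sarnak \cite{BGS} (see also \cite{GN,Ko,NS}). So one is led to ask:

{\it Does Theorem \ref{theorem:Ek} survive when $\Z^d$ is replaced by an orbit of a group of integer matrices?}

Equidistribution in residue classes controls the primes up to a small power of $T$, but bad primes can be much larger. Ekedahl's argument handles the large primes by moving the point along a line. No such lines are available in an anisotropic group, or in a general thin group.

The known cases are accordingly special. Browning and Heath-Brown \cite{BHB} treated projective quadrics of rank at least five, and Huang \cite{Hu} treated toric varieties. Affine quadrics were handled by Cao and Huang \cite{CH2} and by Cao, Huang and Zhang \cite{CHZ}.\footnote{We also recall work from the same circle of authors on isotropic groups, where one can move along unipotent subgroups. We claim no priority for that case.}

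The last two papers are motivated by the following notion of Borovoi and Rudnick \cite{BR}. A smooth variety $X$ is {\it Hardy--Littlewood}, with locally constant density $\delta$ on its adelic points, if for each component $B_\infty$ of $X(\R)$ and each compact open set $B_f$ of finite adelic points,
\begin{equation}\label{eqn:HL}
\#\{x\in X(\Q)\cap(B_\infty\times B_f):|x|\le T\}
=\tau_\infty\{x\in B_\infty:|x|\le T\}\Big(\int_{B_f}\delta\,d\tau_f+o(1)\Big).
\end{equation}
Here $\tau_\infty\times\tau_f$ is the Tamagawa measure and $|\cdot|$ is the Euclidean norm. Cao and Huang \cite{CH2} raised:

\begin{question}\label{question}
If $X$ is Hardy--Littlewood and $Z$ satisfies \eqref{eqn:codim}, is $X\setminus Z$ Hardy--Littlewood with the same density?
\end{question}

This is the counting form of a question of Wittenberg on strong approximation \cite[Question 2.11]{Wi}, for which see \cite{CLX,CH1}. We answer it for the main family of examples in \cite{BR}.

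Let $G$ be a semisimple, simply connected, almost $\Q$-simple group such that $G(\R)$ has no compact factor. Let $G$ act linearly on $\A^d$ over $\Q$, and let $X=Gx_0$ be a closed orbit with $x_0\in\Z^d$. We call $X$ {\it symmetric} if either
\begin{enumerate}
\item[(i)] the stabilizer of $x_0$ is the fixed group of a nontrivial $\Q$-involution of $G$, and has no nontrivial $\Q$-character; or
\item[(ii)] $X=G\subset\SL_m\subset\A^{m^2}$, and $G$ acts by left multiplication.
\end{enumerate}
Examples are the symmetric matrices of size at least three with given nonzero determinant, the skew-symmetric matrices with given nonzero Pfaffian, and the norm one group of a central division algebra of odd degree over $\Q$. All symmetric $X$ are Hardy--Littlewood \cite{BR}.

\begin{theorem}[Main result]\label{theorem:main}
Let $X$ be symmetric and let $Z$ satisfy \eqref{eqn:codim}. Let $\Gamma\subset G(\Q)$ be a congruence subgroup preserving $\Z^d$, and let $x_T$ be uniform on $\{x\in\Gamma x_0:|x|\le T\}$. Then for $M\ge2$,
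\begin{equation}\label{eqn:main}
\limsup_{T\to\infty}\P\big(x_T\text{ has a bad prime }p>M\big)=O\Big(\frac1{M^{c-1}\log M}\Big).
\end{equation}
In particular, for every sufficiently large finite set $S$ of primes,
\begin{equation}\label{eqn:euler}
\lim_{T\to\infty}\P\big(x_T\text{ has no bad prime outside }S\big)=\prod_{p\notin S}\Big(1-\frac{|Z(\F_p)|}{|X(\F_p)|}\Big),
\end{equation}
and Question \ref{question} has a positive answer for $X$.
\end{theorem}

Our second result does not require the group to be arithmetic. By a {\it random walk} on a finitely generated group $\Gamma$ we mean the product $\gamma_n$ of $n$ independent samples from a fixed symmetric distribution whose support is finite, generates $\Gamma$ and contains the identity.

\begin{theorem}[Thin groups]\label{theorem:thin}
Let $\Gamma\subset\SL_m(\Z)$ be a finitely generated group whose Zariski closure $X=G$ is connected and semisimple, and let $Z$ satisfy \eqref{eqn:codim}. For any random walk on $\Gamma$ there is $\eta>0$ such that for all $n\ge1$ and $M\ge2$,
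$$\P\big(\gamma_n\text{ has a bad prime }p>M\big)=O\Big(\frac1{M^{c-1}\log M}+e^{-\eta n}\Big).$$
\end{theorem}

Two applications, to random generation and to random $3$-manifolds, are given in Section \ref{section:remarks}.

Both proofs adapt the argument by which Nguyen and Paquette \cite{NP} showed that a near-square random integer matrix is surjective. There a square submatrix is exposed first. Its determinant is nonzero and not too large, so its prime divisors form a short list, and only primes on the list can cause trouble. The remaining columns then deal with each of these primes.

Our setting has no determinant, so we construct a substitute. We look at $J$ translates $y_1u,\dots,y_Ju$ of one point $u$ together. Because of \eqref{eqn:codim}, a single polynomial $F$ of degree only $O(\sqrt J)$ vanishes on all the sets $y_j^{-1}Z$. The integer $F(u)$ then lists $O(\sqrt J)$ large primes, and these are too few to spoil $J$ translates. We first carry this out for random walks, where the last steps of the walk supply the translates. For Theorem \ref{theorem:main} most translates leave the ball, and we find suitable ones by a recurrence argument in a scaling limit of the orbit.

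The parameter count giving $\sqrt J$ is familiar from the polynomial method (see for instance \cite{GK}). The closest earlier argument we know on groups is that of \cite{CH1}, where a torus action is used to avoid the prime factors of an almost prime value.

\section{Proofs of Theorems \ref{theorem:main} and \ref{theorem:thin}}
Implied constants may depend on $X$, $Z$, $\Gamma$, $x_0$ and the step distribution. We assume $Z\ne\emptyset$, and we often use that a fixed variety $W$ over $\Q$ has $|W(\F_p)|\ll p^{\dim W}$. The following lemma is common to both proofs.

\begin{lemma}[short list of primes]\label{lemma:list}
Let $y_1,\dots,y_J\in\SL_d(\Z)$ have entries bounded by $R\ge2$. There is an integer polynomial $F$ of degree $O(\sqrt J)$, not identically zero on $X$, with the following property. If $u\in X(\Z)$, $F(u)\ne0$ and $P\ge2$, then the number of primes $p>P$ such that $y_ju\bmod p\in Z(\F_p)$ for some $j$ is
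$$O\Big(\sqrt J\,\frac{\log R+\log(1+|u|)}{\log P}\Big).$$
\end{lemma}

\begin{proof}
By Noether normalization, the coordinate ring $\Q[Z]$ is a finite module over a polynomial subring $\Q[s]$ in $\dim Z\le g-2$ variables. Let $w_1=1,w_2,\dots,w_r$ be module generators and let $t_1,\dots,t_d$ be the coordinates on $\A^d$. There are an integer $q\ge1$ and $a_{ijl}\in\Z[s]$ with $qt_iw_j=\sum_la_{ijl}w_l$ in $\Q[Z]$.

Let $D\ge1$. Iterating these relations, we fix for each monomial $t^\alpha$ of degree at most $D$ an expression
$$q^Dt^\alpha=\sum_lA_{\alpha l}w_l\quad\text{in }\Q[Z],$$
where $A_{\alpha l}\in\Z[s]$ has degree $O(D)$ and coefficients of size $e^{O(D)}$. A polynomial $\sum_\alpha f_\alpha t^\alpha$ vanishes on $Z$ provided that $\sum_\alpha f_\alpha A_{\alpha l}=0$ for every $l$. This is a system of at most $C_1D^{g-2}$ linear equations in the $f_\alpha$, for a constant $C_1$.

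Choose $g$ coordinates that are algebraically independent on $X$. We look for $F$ of degree at most $D$ in these coordinates, so there are $\binom{D+g}g\ge D^g/g!$ unknowns. Impose the above system on each $F\circ y_j^{-1}$. This gives at most $C_1JD^{g-2}$ equations with integer coefficients of size $R^{O(D)}$. For $D=\lceil\sqrt{2g!C_1J}\rceil$ there are at least twice as many unknowns as equations. Siegel's lemma then gives a nonzero integer solution $F$ with coefficients of size $R^{O(D)}$. By the choice of coordinates, $F$ is not identically zero on $X$.

Each $F\circ y_j^{-1}$ is an integer polynomial vanishing on $Z$. Hence every prime to be counted divides $F(u)$. Since $0<|F(u)|\le R^{O(D)}(1+|u|)^D$, the bound follows.
\end{proof}

\subsection{The simpler case: random walks}
Here $X=G\subset\A^{m^2}$, and $\Gamma$ acts on $\A^{m^2}$ by left multiplication. Let $\Gamma_p$ be the image of $\Gamma$ modulo $p$. We use the expansion theorem of Salehi Golsefidy and Varj\'u \cite{SV}, together with strong approximation in the form proved by Nori \cite{No}.

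\begin{theorem}\label{theorem:SV}
In the setting of Theorem \ref{theorem:thin} we have $|\Gamma_p|\gg p^g$, and there is $0<\lambda<1$ such that
$$\big|\P(\gamma_n\bmod p=a)-|\Gamma_p|^{-1}\big|\le\lambda^n$$
for all $n$, all primes $p$ and all $a\in\Gamma_p$.
\end{theorem}

Define $\theta>0$ by $\lambda=e^{-g\theta}$. Then
\begin{equation}\label{eqn:level}
\P(\gamma_n\bmod p\in W)\ll|W|\,p^{-g}\qquad\text{for }p\le2e^{\theta n}\text{ and }W\subset G(\F_p).
\end{equation}

The next lemma plays the role of the bound for the singularity probability in \cite{NP}.

\begin{lemma}[nonvanishing]\label{lemma:nonzero}
If $f$ is a rational polynomial of degree at most $D$ that is not identically zero on $G$, then $\P(f(\gamma_n)=0)\ll De^{-\theta n}$.
\end{lemma}

\begin{proof}
Fix a finite map $\pi:G\to\A^g$ given by integer linear forms. Every coordinate on $G$ satisfies a fixed monic equation over $\Q[\pi]$, so the fibres of $\pi$ on $G(\F_\ell)$ have size $O(1)$ for all primes $\ell$.

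We may assume that $G\cap\{f=0\}$ is nonempty. By B\'ezout's theorem its image under $\pi$ is a hypersurface over $\Q$ of degree $O(D)$. Let $\Phi$ be an equation for it with coprime integer coefficients, and take a prime $\ell\in[e^{\theta n},2e^{\theta n}]$. Since $\Phi$ is nonzero modulo $\ell$, it has $O(D\ell^{g-1})$ zeros in $\F_\ell^g$. If $f(\gamma_n)=0$ then $\pi(\gamma_n)\bmod\ell$ is one of them. Now apply \eqref{eqn:level}.
\end{proof}

We also need a substitute for Odlyzko's lemma, saying that fresh steps are likely to avoid any one given large prime. Its proof lifts a congruence to an equation, a device used by Bourgain and Gamburd \cite{BG}.

\begin{lemma}[one large prime]\label{lemma:one}
There is $C_0>0$ such that for all $k\ge1$, all primes $p>e^{C_0k}$ and all $u\in\Gamma$,
$$\P(p\text{ is bad for }\gamma_ku)\ll e^{-\theta k}.$$
\end{lemma}

\begin{proof}
Fix an integer polynomial $f$ vanishing on $Z$, and $y_0\in\Gamma$, with $f(y_0)\ne0$. The restrictions to $G$ of the integer polynomials of degree at most $\deg f$ form a free abelian group. Let $\phi_1,\dots,\phi_r$ be a basis. Then
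$$f(yu)=\sum_ia_i\phi_i(y)\qquad(y\in G),$$
with integers $a_i$ depending on $u$. For $C_0$ large we have $p>|f(y_0)|$. Taking $y=y_0u^{-1}$ then shows that some $a_i$ is not divisible by $p$.

Let $Y$ be the set of possible values $y$ of $\gamma_k$ for which $p$ is bad for $yu$. The matrix $(\phi_i(y))_{y\in Y,\,i\le r}$ has rank less than $r$ modulo $p$. By Hadamard's inequality its $r\times r$ minors have size at most $e^{C_0k}<p$, if $C_0$ is large, so they are all zero. Thus a nontrivial rational combination of the $\phi_i$ vanishes on $Y$, and Lemma \ref{lemma:nonzero} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:thin}]
We may assume that $n$ is large. By \eqref{eqn:level}, the primes $M<p\le e^{\theta n}$ contribute
$$\ll\sum_{p>M}p^{-c}\ll\frac1{M^{c-1}\log M}.$$
It remains to bound the probability $\beta$ that $\gamma_n$ has a bad prime larger than $e^{\theta n}$. Set
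$$k=\lfloor n\min(1/2,\theta/C_0)\rfloor,\qquad J=\lceil e^{\theta k/3}\rceil.$$
Let $u,y_1,\dots,y_J$ be independent, with $u$ distributed as $\gamma_{n-k}$ and each $y_j$ as $\gamma_k$. Each $y_ju$ is then distributed as $\gamma_n$. Let $I$ be the set of $j$ for which $y_ju$ has a bad prime larger than $e^{\theta n}$, and for $j\in I$ let $p_j$ be the least such prime. The expectation of $|I|$ is $J\beta$. We discard two events.

First, condition on $y_1,\dots,y_J$ and take $F$ from Lemma \ref{lemma:list}. By Lemma \ref{lemma:nonzero}, the event $F(u)=0$ has probability $O(\sqrt Je^{-\theta(n-k)})$.

Second, let $i\ne j$ and condition on $u$ and $y_i$. This determines whether $i\in I$, and if so it determines $p_i>e^{C_0k}$. By Lemma \ref{lemma:one}, $p_i$ is bad for $y_ju$ with probability $O(e^{-\theta k})$. Hence the primes $p_j$, $j\in I$, fail to be distinct with probability $O(J^2e^{-\theta k})$.

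Outside these events, Lemma \ref{lemma:list} with $P=e^{\theta n}$ gives $|I|\ll\sqrt J$, because the entries of $u$ and of the $y_j$ have size $e^{O(n)}$. Therefore
$$\beta\ll J^{-1/2}+\sqrt Je^{-\theta(n-k)}+J^2e^{-\theta k}\ll e^{-\theta k/6}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{theorem:main}}
Now let $X$ be symmetric. To define $G(\Z)$ and reduction modulo $q$, we fix a faithful representation of $G$ which has the given one as a direct summand and in which $\Gamma$ acts by integer matrices. Let $\Gamma(q)$ be the kernel of reduction modulo $q$ on $\Gamma$. Put $\CO=\Gamma x_0$, let $\CO_q$ be its image modulo $q$, and set
$$N(T)=\#\{x\in\CO:|x|\le T\},\qquad\nu_T(\varphi)=\frac1{N(T)}\sum_{x\in\CO}\varphi(x/T)\quad(\varphi\in C_c(\R^d)).$$
We need the following consequences of known counting theorems. They are deduced in the appendix.

\begin{prop}\label{prop:count}
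The following hold as $T\to\infty$.
\begin{enumerate}
\item[(a)] $N(2T)\ll N(T)$.
\item[(b)] $\nu_T(\varphi\circ s)-\nu_T(\varphi)\to0$ for all $\varphi\in C_c(\R^d)$ and $s\in G(\R)$.
\item[(c)] There are $A,\kappa>0$ such that $\P(x_T\bmod q=a)=|\CO_q|^{-1}+O(q^AT^{-\kappa})$ for all $q\ge1$ and $a\in\CO_q$.
\item[(d)] If $q$ is squarefree and prime to a fixed integer, then $\CO_q=\prod_{p\mid q}X(\F_p)$. In particular $|\CO_p|\gg p^g$.
\end{enumerate}
\end{prop}

The translates will come from the next lemma. Its last step is the usual duality between $\Gamma$ acting on an orbit of $G(\R)$ and a stabilizer acting on $\Gamma\backslash G(\R)$.

\begin{lemma}[Zariski dense returns]\label{lemma:return}
Let $\nu$ be a $G(\R)$-invariant Borel measure on $\R^d$ that is finite on bounded sets. Assume that $0\in\overline{G(\R)v}$ for $\nu$-almost every $v$. Let $E$ and $V_0$ be Borel sets with $\nu(E)>0$ and $\nu(\R^d\setminus V_0)=0$. Then there is $w\in V_0$ such that $\{y\in\Gamma:yw\in E\}$ is Zariski dense in $G$.
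\end{lemma}

\begin{proof}
Let $\vol$ be Haar measure on the unimodular group $G(\R)$. For Borel sets $E_1,E_2$, Fubini's theorem and the invariance of $\nu$ give
\begin{equation}\label{eqn:swap}
\int_{E_1}\vol\{s:sv\in E_2\}\,d\nu(v)=\int_{E_2}\vol\{s:sv\in E_1\}\,d\nu(v).
\end{equation}

{\bf Step 1.} We show that almost every $v$ has noncompact stabilizer in $G(\R)$. Let $\Omega_k\subset G(\R)$ be the compact set of matrices of norm at most $k$, and consider the closed sets
$$W_k=\{v:|sv-v|\ge1/k\text{ for all }s\notin\Omega_k\}.$$
Orbits of real algebraic actions are locally closed, so each orbit is homeomorphic to the quotient of $G(\R)$ by the stabilizer. Hence every $v$ with compact stabilizer lies in some $W_k$.

Suppose that $\nu(W_k)>0$. Take $E_1\subset W_k$ of positive measure and diameter less than $1/k$, and let $E_2$ be the unit ball. If $sv$ and $s_0v$ both lie in $E_1$, then $ss_0^{-1}\in\Omega_k$. So the right side of \eqref{eqn:swap} is at most $\vol(\Omega_k)\nu(E_2)<\infty$. On the other hand, if $0\in\overline{G(\R)v}$, then $\{s:sv\in E_2\}$ contains a right translate of every $\Omega_r$ and has infinite volume. So the left side is infinite, a contradiction.

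{\bf Step 2.} Put $A_v=\{s:sv\in E\}$ and $E'=\{v\in E:\vol(A_v)=0\}$. Then $\vol\{s:sv\in E'\}=0$ for every $v$, since if $s_0v\in E'$ this set lies in $A_{s_0v}s_0$. By \eqref{eqn:swap} with $E_1=E'$ and $E_2=\R^d$, we get $\nu(E')=0$. Taking $E_1=\R^d\setminus V_0$ instead shows that, for almost every $v$, we have $sv\in V_0$ for almost every $s$.

We can therefore fix $v$ with noncompact stabilizer $L$, with $\vol(A_v)>0$, and with $sv\in V_0$ for almost every $s$.

{\bf Step 3.} Let $\ell$ be a prime. As $G$ is almost $\Q$-simple, $\Gamma(\ell)$ is an irreducible lattice in the connected group $G(\R)$. By Moore's ergodicity theorem (see \cite{HM}), every closed noncompact subgroup acts ergodically on $\Gamma(\ell)\backslash G(\R)$. Since $A_vL=A_v$, the set $\Gamma(\ell)A_v$ has full measure.

Thus we can choose $s$ such that $w:=sv\in V_0$ and $y_0s\in\Gamma(\ell)A_v$ for all primes $\ell$ and all $y_0\in\Gamma$. The set $\{y\in\Gamma:yw\in E\}$ then meets every coset of every $\Gamma(\ell)$. By strong approximation it maps onto $G(\F_\ell)$ for all large $\ell$. Its Zariski closure is defined over $\Q$ and has $\gg\ell^{\dim G}$ points modulo $\ell$, so it is $G$.
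\end{proof}

Call a tuple $(y_1,\dots,y_J)$ of elements of $\Gamma$ {\it generic} if no point of $X(\overline\Q)$ lies in $y_j^{-1}Z$ for $g$ different indices $j$.

\begin{lemma}\label{lemma:generic}
A Zariski dense subset of $\Gamma$ contains generic tuples of every length.
\end{lemma}

\begin{proof}
We choose the $y_j$ one at a time so that any $i\ge1$ of the sets $y_j^{-1}Z$ meet in dimension at most $g-1-i$, where negative dimension means empty. For $i=1$ this is \eqref{eqn:codim}. Given the earlier elements, pick a point $z$ in each geometric component of each nonempty intersection of the earlier sets. It suffices that the next element $y$ satisfy $yz\notin Z$ for these finitely many $z$. As $G$ is transitive on $X$, each of these is a nonempty open condition on the irreducible variety $G$.
\end{proof}

\begin{lemma}[large primes]\label{lemma:large}
Fix $\theta>0$. Let $\CB_T$ be the set of $x\in\CO$ with $|x|\le T$ that have a bad prime $p>T^\theta$. Then $|\CB_T|=o(N(T))$.
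\end{lemma}

\begin{proof}
Suppose that $|\CB_T|/N(T)$ is bounded away from zero along a sequence $T\to\infty$. Define $\sigma_T$ like $\nu_T$, but summing only over $\CB_T$. By Proposition \ref{prop:count}(a) we may pass to a subsequence along which $\nu_T\to\nu$ and $\sigma_T\to\sigma$ on $C_c(\R^d)$, where $\nu$ is finite on bounded sets. We have $\sigma\le\nu$, and $\sigma\ne0$ because all $\sigma_T$ are supported in the closed unit ball. Write $d\sigma=b\,d\nu$ with $b$ Borel and $0\le b\le1$.

By (b), $\nu$ is $G(\R)$-invariant. A homogeneous $G$-invariant polynomial $f$ of positive degree takes the value $f(x_0)T^{-\deg f}$ on the support of $\nu_T$, so it vanishes on the support of $\nu$. Thus $0$ is in the Zariski closure of $Gv$ for every $v$ in this support. The Hilbert--Mumford criterion over $\R$ \cite{Bi} gives $0\in\overline{G(\R)v}$. So Lemma \ref{lemma:return} applies to $\nu$.

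\begin{claim}\label{claim}
There is a constant $C_2$ such that for every $J$ and every generic tuple $(y_1,\dots,y_J)$,
$$\sum_{j=1}^Jb(y_jv)\le C_2\sqrt J\qquad\text{for $\nu$-almost every }v.$$
\end{claim}

Assume the claim for the moment. There are countably many generic tuples, so the inequality holds for all of them on one Borel set $V_0$ of full measure. Choose $\eps>0$ such that $E=\{b>\eps\}$ has positive measure, and take $w\in V_0$ from Lemma \ref{lemma:return}. By Lemma \ref{lemma:generic}, for each $J$ there is a generic tuple with all $y_jw\in E$. Then $\eps J\le C_2\sqrt J$ for every $J$, which is absurd.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim}]
Fix the tuple and take $F$ from Lemma \ref{lemma:list}. By the Nullstellensatz, the ideals in $\Z[t_1,\dots,t_d]$ of any $g$ of the sets $y_j^{-1}Z$ generate an ideal containing a nonzero integer. So for large $T$ and any $u\in\CO$, a prime $p>T^\theta$ is bad for fewer than $g$ of the points $y_ju$.

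If some $y_ju$ lies in $\CB_T$, then $\log R+\log(1+|u|)\le2\log T$ once $T$ is large in terms of the tuple. Lemma \ref{lemma:list} with $P=T^\theta$ therefore gives, for large $T$,
\begin{equation}\label{eqn:few}
\sum_{j=1}^J1_{\CB_T}(y_ju)\le C_2\sqrt J\qquad\text{for all $u\in\CO$ with }F(u)\ne0,
\end{equation}
where $C_2$ does not depend on $J$ or on the tuple.

The points with $F(u)=0$ are negligible. Indeed, by Proposition \ref{prop:count}(c) and (d), $\limsup_T\P(F(x_T)=0)\ll_F1/p$ for every prime $p$, so this upper limit is zero. By (a), for any fixed $r$ only $o(N(T))$ points $u\in\CO$ with $|u|\le rT$ satisfy $F(u)=0$.

Now let $\varphi\in C_c(\R^d)$ be nonnegative. Multiplying \eqref{eqn:few} by $\varphi(u/T)/N(T)$ and summing over $u\in\CO$, we obtain
$$\sum_j\sigma_T(\varphi\circ y_j^{-1})\le C_2\sqrt J\,\nu_T(\varphi)+o(1).$$
Passing to the limit and using the invariance of $\nu$,
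$$\int\varphi(v)\sum_jb(y_jv)\,d\nu(v)\le C_2\sqrt J\int\varphi\,d\nu.$$
As $\varphi$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Take $\theta=\kappa/(A+g)$. By Proposition \ref{prop:count}(c) and (d), a prime $p\le T^\theta$ is bad for $x_T$ with probability $O(p^{-c})$. Summing over $M<p\le T^\theta$ and applying Lemma \ref{lemma:large} proves \eqref{eqn:main}. For \eqref{eqn:euler}, apply (c) and (d) with $q$ the product of the primes up to $M$ outside $S$. Then let $M\to\infty$ and use \eqref{eqn:main}.

Finally let $U=X\setminus Z$. It is enough to prove \eqref{eqn:HL} for sets
$$B_f=\prod_{p\le M_0}B_p\times\prod_{p>M_0}U(\Z_p),$$
where $B_p\subset U(\Q_p)$ is compact open and $U(\Z_p)$ is the set of points of $X(\Z_p)$ not reducing into $Z(\F_p)$. For $M\ge M_0$, let $B_f^M$ be obtained by replacing $U(\Z_p)$ with $X(\Z_p)$ for $p>M$. Since $X$ is Hardy--Littlewood, \eqref{eqn:HL} holds for each $B_f^M$. These sets decrease to $B_f$, so $\int_{B_f^M}\delta\,d\tau_f\to\int_{B_f}\delta\,d\tau_f$.

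The rational points of $B_\infty\times B_f^{M_0}$ have bounded denominators, so they become integral after dilating $X$ and $Z$. They are preserved by a congruence subgroup, and by the theorem of Borel and Harish-Chandra they form finitely many orbits of it. Conditions (i) and (ii) do not depend on the choice of rational base point, so \eqref{eqn:main} applies to each orbit. For large $M$ it shows that, among these points, those in $B_f^M\setminus B_f$ have upper density $O(1/M)$. Letting $M\to\infty$ gives \eqref{eqn:HL} for $B_f$.
\end{proof}

\section{Some remarks}\label{section:remarks}
We give two applications of Theorem \ref{theorem:thin}. The first is a noncommutative form of the surjectivity problem of \cite{NP}. Generation by Haar random elements of $\SL_m(\widehat\Z)$ was studied by Kantor and Lubotzky \cite{KL}; see Rivin's survey \cite{Ri} for questions about random subgroups of $\SL_m(\Z)$. Let $\rho_p$ be the probability that two independent uniform elements generate $\SL_m(\F_p)$.

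\begin{corollary}\label{cor:gen}
Let $m\ge3$, and let $\gamma_n,\gamma_n'$ be independent random walks on $\SL_m(\Z)$. Then
$$\lim_{n\to\infty}\P\big(\gamma_n,\gamma_n'\text{ generate }\SL_m(\F_p)\text{ for every prime }p\big)=\prod_p\rho_p>0.$$
\end{corollary}

\begin{proof}
Liebeck and Shalev \cite{LS} showed that two random elements of a finite simple group fail to generate it with probability $O(1/i)$, where $i$ is the least index of a proper subgroup. A pair generates $\SL_m(\F_p)$ exactly when it generates $\operatorname{PSL}_m(\F_p)$. Hence $1-\rho_p\ll p^{-(m-1)}\le p^{-2}$. Each of these groups is generated by two elements, so the product is positive.

Let $Z_1\subset\SL_m\times\SL_m$ be the set of pairs whose adjoint action on $\mathfrak{sl}_m$ is not absolutely irreducible. By Burnside's theorem this says that the words of length at most $m^4$ do not span $\operatorname{End}(\mathfrak{sl}_m)$, which is given by the same integer equations over every field. For large $p$ no pair in $Z_1(\F_p)$ generates $\SL_m(\F_p)$, so $Z_1(\F_p)$ has density $O(p^{-2})$. The Lang--Weil estimate, at primes that split completely in a field of definition of the components of $Z_1$, shows that $Z_1$ has codimension at least two.

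Now let $p$ be large, and let $\Delta\subset\SL_m(\F_p)$ be generated by a pair outside $Z_1(\F_p)$.

{\bf Case 1.} Suppose $p$ divides $|\Delta|$. Let $\widetilde\Delta$ be the algebraic group generated by the one-parameter groups $t\mapsto\exp(t\log x)$, for $x\in\Delta$ of order $p$. Its Lie algebra is nonzero and $\Delta$-invariant, so $\widetilde\Delta=\SL_m$. By \cite[Theorem B]{No}, the elements of order $p$ in $\Delta$ and in $\widetilde\Delta(\F_p)$ generate the same group. Hence $\Delta=\SL_m(\F_p)$.

{\bf Case 2.} Suppose $p$ does not divide $|\Delta|$. By Jordan's theorem $\Delta$ has an abelian normal subgroup of index bounded in terms of $m$. This subgroup is diagonalizable over $\overline\F_p$, so its fixed space in $\mathfrak{sl}_m$ is nonzero. The fixed space is $\Delta$-invariant, so it is all of $\mathfrak{sl}_m$, and the subgroup consists of scalars. Thus $|\Delta|$ divides an integer $r$ depending only on $m$.

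So for large $p$ every nongenerating pair lies in $Z(\F_p)$, where $Z=Z_1\cup\{(a,b):a^r=b^r=1\}$ has codimension at least two. The pair $(\gamma_n,\gamma_n')$ is a random walk on $\SL_m(\Z)^2$, and it equidistributes in $\prod_{p\le M}\SL_m(\F_p)^2$ for fixed $M$. Apply Theorem \ref{theorem:thin} and let $M\to\infty$.
\end{proof}

The second application concerns the model of Dunfield and Thurston \cite{DT}. Let $Y_n$ be the $3$-manifold obtained by gluing two handlebodies of genus $h\ge2$ along the $n$th step of a random walk on the mapping class group. The limiting distribution of $H_1(Y_n;\F_p)$ for fixed $p$ was found in \cite{DT}. Cyclicity of the integral homology involves all primes at once.

\begin{corollary}\label{cor:3}
We have
$$\lim_{n\to\infty}\P\big(H_1(Y_n;\Z)\text{ is cyclic}\big)=\prod_p\frac{1+p^{-1}+\dots+p^{-h}}{(1+p^{-1})(1+p^{-2})\cdots(1+p^{-h})}.$$
\end{corollary}

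For $h=2$ the limit is $\zeta(4)/\zeta(3)$. As $h\to\infty$ it tends to $\prod_{i\ge1}\zeta(2i+1)^{-1}$, the constant found by Nguyen and Wood \cite{NW} for cokernels of random symmetric matrices.

\begin{proof}
The action on the homology of the surface gives a random walk $\gamma_n$ on $\Sp_{2h}(\Z)$, and $H_1(Y_n;\Z)=\Z^{2h}/(L+\gamma_nL)$ for a fixed Lagrangian summand $L$. This group is cyclic exactly when, for every $p$, the reductions of $L$ and $\gamma_nL$ meet in dimension at most one.

The space $\F_p^{2h}$ has $\prod_{i=1}^h(p^i+1)$ Lagrangians. Of these, $\binom hr_pp^{(h-r)(h-r+1)/2}$ meet a given one in dimension $r$. The terms $r=0,1$ give the stated factor, and the condition $\dim(L\cap\gamma L)\ge2$ defines a subvariety of codimension three in $\Sp_{2h}$. As $\gamma_n$ equidistributes in $\prod_{p\le M}\Sp_{2h}(\F_p)$ for fixed $M$, Theorem \ref{theorem:thin} finishes the proof.
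\end{proof}

Some cases remain open. The proof of Lemma \ref{lemma:large} gives no rate of convergence, and we have not treated thin groups ordered by norm. Our argument needs a group action, so it does not address Question \ref{question} for varieties that are not homogeneous.

\appendix

\section{The counting estimates: proof of Proposition \ref{prop:count}}
In case (i), put $\widetilde G=G(\R)$ and $\widetilde\Gamma=\Gamma$. In case (ii), let $\widetilde G=G(\R)^2$ act by $(s,t)x=sxt^{-1}$, and put $\widetilde\Gamma=\Gamma\times x_0^{-1}\Gamma x_0$. In both cases $\CO=\widetilde\Gamma x_0$. Let $H\subset\widetilde G$ be the stabilizer of $x_0$, let $\omega$ be an invariant measure on $\widetilde Gx_0$, and put $V(T)=\omega\{|x|\le T\}$ and $\Lambda=G(\Z)$. We quote three results from the theory begun by Duke, Rudnick and Sarnak \cite{DRS} and Eskin and McMullen \cite{EM}.

\begin{theorem}\label{theorem:known}
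Let $X$ be symmetric, and normalize $\omega$ suitably.
\begin{enumerate}
\item[(1)] $V(T)\sim c_0T^a(\log T)^b$ for some $c_0,a>0$ and $b\ge0$.
\item[(2)] There are $A_0,\kappa_0>0$ such that, uniformly in $q\ge1$ and $x\in\Lambda x_0$,
$$\#\{x'\in\Lambda(q)x:|x'|\le T\}=\frac{V(T)}{|\Lambda(q)\backslash\Lambda x_0|}+O\big(q^{A_0}V(T)^{1-\kappa_0}\big).$$
\item[(3)] The orbit $H\widetilde\Gamma/\widetilde\Gamma$ has finite volume, and its translate by $s$ equidistributes in $\widetilde G/\widetilde\Gamma$ as $sx_0\to\infty$.
\end{enumerate}
\end{theorem}

For (1) see \cite{BO}. For (2) see \cite{GN} and \cite[Section 2]{BrG} in case (i), and \cite[Section 3]{NS} in case (ii). Part (3) is the equidistribution theorem of \cite{EM} in case (i). In case (ii) it is the mixing of $G(\R)$ on $G(\R)/\Gamma$ \cite{HM}.

\begin{proof}[Proof of Proposition \ref{prop:count}]
Choose $q_0$ with $\Lambda(q_0)\subset\Gamma$. Then $\CO$ is a union of at most $(2q)^{O(1)}$ orbits of $\Lambda(qq_0)$, each contained in one residue class modulo $q$. The group $\Gamma$ permutes these orbits and is transitive on $\CO_q$, so every class in $\CO_q$ contains equally many of them. Parts (1) and (2) now give $N(T)\asymp V(T)$, and then (a) and (c).

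For (d), strong approximation shows that $\Gamma$ maps onto $\prod_{p\mid q}G(\F_p)$ when $q$ is prime to a fixed integer. The stabilizer of $x_0$ in $G$ is connected: it is trivial in case (ii), and in case (i) this is Steinberg's theorem, as $G$ is simply connected. By Lang's theorem $G(\F_p)$ is then transitive on $X(\F_p)$ for large $p$. The Lang--Weil estimate gives $|X(\F_p)|\asymp p^g$.

For (b), let $\psi\in C_c(\widetilde G/\widetilde\Gamma)$ be nonnegative with mean one, and let $\Psi(sx_0)$ be its average over $sH\widetilde\Gamma/\widetilde\Gamma$. Then $\Psi$ is bounded, and by (3) it tends to $1$ at infinity. Unfolding gives a constant $c_1$, independent of $\varphi$ and $\psi$, such that
$$\int_{\widetilde G/\widetilde\Gamma}\psi(s)\sum_{x\in\CO}\varphi(sx/T)\,ds=c_1\int\varphi(x/T)\Psi(x)\,d\omega(x)=c_1\int\varphi(x/T)\,d\omega(x)+o(V(T)).$$
Given $\eps>0$, take $\psi$ supported close enough to the identity coset. By (a) and the uniform continuity of $\varphi$, the left side then differs from $\sum_{x\in\CO}\varphi(x/T)$ by at most $\eps N(T)$ for large $T$. Hence
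$$\nu_T(\varphi)=\frac{c_1}{N(T)}\int\varphi(x/T)\,d\omega(x)+o(1).$$
The main term is unchanged when $\varphi$ is replaced by $\varphi\circ s$ with $s\in G(\R)$. This proves (b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BO} Y. Benoist and H. Oh, Effective equidistribution of $S$-integral points on symmetric varieties, Ann. Inst. Fourier 62 (2012).
\bibitem{Bh} M. Bhargava, The geometric sieve and the density of squarefree values of invariant polynomials, arXiv:1402.0031.
\bibitem{Bi} D. Birkes, Orbits of linear algebraic groups, Ann. of Math. 93 (1971).
\bibitem{BR} M. Borovoi and Z. Rudnick, Hardy--Littlewood varieties and semisimple groups, Invent. Math. 119 (1995).
\bibitem{BG} J. Bourgain and A. Gamburd, Uniform expansion bounds for Cayley graphs of $\SL_2(\F_p)$, Ann. of Math. 167 (2008).
\bibitem{BGS} J. Bourgain, A. Gamburd and P. Sarnak, Affine linear sieve, expanders, and sum-product, Invent. Math. 179 (2010).
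\bibitem{BrG} T. Browning and A. Gorodnik, Power-free values of polynomials on symmetric varieties, Proc. London Math. Soc. 114 (2017).
\bibitem{BHB} T. Browning and R. Heath-Brown, The geometric sieve for quadrics, arXiv:2003.09593.
\bibitem{CH1} Y. Cao and Z. Huang, Arithmetic purity of strong approximation for semi-simple simply connected groups, Compositio Math. 156 (2020).
\bibitem{CH2} Y. Cao and Z. Huang, Arithmetic purity of the Hardy--Littlewood property and geometric sieve for affine quadrics, arXiv:2003.07287.
\bibitem{CHZ} Y. Cao, Z. Huang and R. Zhang, Effective equidistribution, arithmetic purity of strong approximation, and geometric sieve for affine quadrics, arXiv:2509.23320.
\bibitem{CLX} Y. Cao, Y. Liang and F. Xu, Arithmetic purity of strong approximation for homogeneous spaces, J. Math. Pures Appl. 132 (2019).
\bibitem{DRS} W. Duke, Z. Rudnick and P. Sarnak, Density of integer points on affine homogeneous varieties, Duke Math. J. 71 (1993).
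\bibitem{DT} N. Dunfield and W. Thurston, Finite covers of random 3-manifolds, Invent. Math. 166 (2006).
\bibitem{Ek} T. Ekedahl, An infinite version of the Chinese remainder theorem, Comment. Math. Univ. St. Paul. 40 (1991).
\bibitem{EM} A. Eskin and C. McMullen, Mixing, counting, and equidistribution in Lie groups, Duke Math. J. 71 (1993).
\bibitem{GN} A. Gorodnik and A. Nevo, Lifting, restricting and sifting integral points on affine homogeneous varieties, Compositio Math. 148 (2012).
\bibitem{GK} L. Guth and N. H. Katz, Algebraic methods in discrete analogs of the Kakeya problem, Adv. Math. 225 (2010).
\bibitem{HM} R. Howe and C. Moore, Asymptotic properties of unitary representations, J. Funct. Anal. 32 (1979).
\bibitem{Hu} Z. Huang, Equidistribution of rational points and the geometric sieve for toric varieties, arXiv:2111.01509.
\bibitem{KL} W. Kantor and A. Lubotzky, The probability of generating a finite classical group, Geom. Dedicata 36 (1990).
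\bibitem{Ko} E. Kowalski, Sieve in discrete groups, especially sparse, arXiv:1207.7051.
\bibitem{LS} M. Liebeck and A. Shalev, Simple groups, probabilistic methods, and a conjecture of Kantor and Lubotzky, J. Algebra 184 (1996).
\bibitem{NS} A. Nevo and P. Sarnak, Prime and almost prime integral points on principal homogeneous spaces, Acta Math. 205 (2010).
\bibitem{NP} H. H. Nguyen and E. Paquette, Surjectivity of near-square random matrices, Combin. Probab. Comput. 29 (2020).
\bibitem{NW} H. H. Nguyen and M. M. Wood, Local and global universality of random matrix cokernels, arXiv:2210.08526.
\bibitem{No} M. Nori, On subgroups of $\operatorname{GL}_n(\F_p)$, Invent. Math. 88 (1987).
\bibitem{Po} B. Poonen, Squarefree values of multivariable polynomials, Duke Math. J. 118 (2003).
\bibitem{Ri} I. Rivin, Generic phenomena in groups: some answers and many questions, in Thin Groups and Superstrong Approximation, MSRI Publ. 61 (2014).
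\bibitem{SV} A. Salehi Golsefidy and P. Varj\'u, Expansion in perfect groups, Geom. Funct. Anal. 22 (2012).
\bibitem{Wi} O. Wittenberg, Rational points and zero-cycles on rationally connected varieties over number fields, Proc. Sympos. Pure Math. 97.2 (2018).
\end{thebibliography}

\end{document}
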